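# Congruences for minimal surfaces with one end, and the least total curvature of a minimal Klein bottle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two congruences relating the topology of a complete minimal surface to its Gauss map, for surfaces with a single end of multiplicity two or three. As a consequence, a complete minimal Klein bottle has total absolute curvature at least $8\pi$ in every codimension. We also determine the end of every nonorientable surface of least total curvature in $\mathbb R^3$, and bound its symmetries when the genus is odd.

## Introduction

A complete minimal surface $M'$ in $\mathbb R^n$ with finite total curvature is conformally a closed surface $\overline M'$ minus finitely many points, its ends. If the ends have multiplicities $\mu_1,\dots,\mu_r$, then its total absolute curvature is
$$C(M')=2\pi\Big(-\chi(\overline M')+\sum_{i=1}^r(\mu_i+1)\Big) \tag{0.1}$$
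(see [CO, JM, LM]). When $M'$ is nonorientable, its genus is $k=2-\chi(\overline M')$.

In $\mathbb R^3$, a nonorientable surface of genus $k$ satisfies $C\ge 2\pi(k+2)$. Equality holds for Meeks' Möbius strip [Me] and López' Klein bottle [L1], and López [L2] completed the classification up to $8\pi$. In the orientable case, Sato [Sa] and Weber and Wolf [WW] constructed one-ended surfaces of every genus $p$ with $C=4\pi(p+1)$. All these surfaces have a single end of multiplicity three. However, the Gauss map is branched at the end of Meeks' surface and unbranched at the other ends.

In higher codimension, (0.1) gives only $C\geq2\pi(k+1)$, with equality for a single end of multiplicity two. For $k=1$ the smaller value does occur: Oliveira [Ol] found a Möbius strip in $\mathbb R^4$ with $C=4\pi$.

This paper answers two questions, neither of which we have found answered in the literature. What decides the behaviour of the Gauss map at an end of multiplicity three? Does higher codimension also lower the least total curvature of the Klein bottle, from $8\pi$ to $6\pi$?

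The first part of the paper deals with surfaces in $\mathbb R^3$.

**Theorem A.** *Let $M'$ be a complete minimal surface immersed in $\mathbb R^3$, orientable or not, with finite total curvature and a single end, of multiplicity three.*

1. *The Gauss map has local degree one at the end if $\chi(\overline M')$ is even, and local degree two if $\chi(\overline M')$ is odd.*
2. *If $\chi(\overline M')$ is odd, then $M'$ has at most one nontrivial symmetry. If present, it is the rotation by $\pi$ about a line contained in the surface.*

In the second part we obtain a congruence modulo four for a single end of multiplicity two, and deduce a sharp bound.

**Theorem B.** *For every $n\ge3$, a complete nonorientable minimal surface of genus at least two immersed in $\mathbb R^n$ has total absolute curvature at least $8\pi$. In particular, the least total absolute curvature of a complete minimal Klein bottle is $8\pi$ in every codimension.*

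Theorem B was known for $n=3$. For $n\ge4$, the bound that (0.1) gives for Klein bottles is $6\pi$.

Two larger problems are not settled here. We do not prove that the value $2\pi(k+2)$ is attained in $\mathbb R^3$ for every $k$ (see [LM] for this problem). Nor do we decide whether $2\pi(k+1)$ is attained in $\mathbb R^4$ for some $k\geq3$.

The first congruence between topology and Gauss map is due to Meeks [Me]. Combining a density bound with Banchoff's triple point theorem is a known device for projective planes [Ku]. Bernstein and Ketover [BK] apply it to Möbius bands after capping them off. Normal Euler numbers were used for Klein bottles of small Willmore energy in [BHM], and oriented area-minimizing surfaces of density two are classified in [ERM]. Our proofs close up the given surface with a model minimal surface having the same end.

## 1. Preliminaries

Throughout, $X':M'\to\mathbb R^n$ is a connected, nonflat, complete minimal immersion with finite total curvature. If $M'$ is nonorientable, $M$ denotes its oriented double cover and $I$ the antiholomorphic deck involution. Otherwise $M=M'$. We write $X$ for the immersion induced on $M$.

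By [CO], $M$ is a compact Riemann surface $\overline M$ minus finitely many points, and $\partial X$ extends meromorphically to $\overline M$. An end has multiplicity $\mu$ when $\partial X$ has a pole of order $\mu+1$ there. In the nonorientable case, $I$ extends to $\overline M$ without fixed points, and $\overline M$ has genus $k-1$. The immersion is proper, and its area density at infinity is $\Theta=\sum\mu_i$, summed over the ends of $M'$.

**Lemma 1.1.** *Every point of $\mathbb R^n$ has at most $\Theta-1$ preimages under $X'$. In particular, $\Theta\ge2$.*

*Proof.* For a point $x$ of the image, the monotonicity formula [Si, §17] gives
$$\pi\big(\Theta-\#X'^{-1}(x)\big)=\int_{M'}\frac{|(X'-x)^\perp|^2}{|X'-x|^4}\,dA .$$
If the integral vanished, a smooth sheet through $x$ would be a cone, hence flat. By analyticity the whole surface would be flat. ∎

**Lemma 1.2.** *Suppose that $M'$ has a single end, of multiplicity $\mu$.*

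1. *The form $\partial X$ has no residues, and bounded harmonic functions on $M'$ are constant.*
2. *There are a splitting $\mathbb R^n=\mathbb C\times\mathbb R^{n-2}$ and a conformal coordinate $\zeta\to\infty$ at the end in which $X'=(Z,W)$, with $Z=\zeta^\mu+O(|\zeta|^{\mu-1})$ and $W=O(|\zeta|^{\mu-1})$.*
3. *For large $R$, the set $\{|Z|\ge R^\mu\}\subset M'$ is parametrized by a smooth coordinate $u=\zeta+O(1)$, $|u|\ge R$, such that $Z=u^\mu$.*

*Proof.* The integral of $\partial X$ around the end has zero real part because $X$ is single-valued. Its imaginary part is a multiple of the flux across a curve that bounds a compact region of $M'$. It vanishes by the divergence theorem, which does not require orientability. A bounded harmonic function extends to $\overline M'$, so it is constant. This proves (1).

Near the end we therefore have $X'=\operatorname{Re}(v_\mu\zeta^\mu+v_{\mu-1}\zeta^{\mu-1}+\cdots)$. Conformality gives $v_\mu\cdot v_\mu=0$, so the real and imaginary parts of $v_\mu$ are orthogonal and have equal length. This proves (2).

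The expansion may be differentiated, so near the end $Z$ is a proper local diffeomorphism of degree $\mu$. It is bounded on the rest of $M'$. Taking $u=Z^{1/\mu}$ proves (3). ∎

We use two classical theorems.

**Fact 1.3** (Banchoff [Ba]). *If a closed surface $S$ is immersed in $\mathbb R^3$ in general position, then its number of triple points is congruent to $\chi(S)$ modulo $2$.*

Call an immersion *triple-free* if no point has three or more preimages. For compact surfaces this condition is $C^1$-open, because nearby immersions are uniformly locally injective. Immersions in general position are dense. Hence a closed surface with a triple-free immersion in $\mathbb R^3$ has even Euler characteristic.

**Fact 1.4** (Whitney [Wh]; see also [Ma]). *The normal Euler number of a closed connected surface $S$ smoothly embedded in $\mathbb R^4$ is congruent to $2\chi(S)$ modulo $4$.*

The normal Euler number is the sum of the indices of the zeros of a generic normal field. To compute an index, orient the surface locally, and orient the normal plane so as to recover the ambient orientation. The index does not depend on the local choice, and it changes sign with the ambient orientation.

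Let $D\subset\mathbb C$ be the closed unit disc, and let $\gamma:S^1\to\mathbb R^{n-2}$ be smooth.

**Definition 1.5.** A *$(\mu,\gamma)$-piece* is an immersion $F:N\to D\times\mathbb R^{n-2}$ of a compact surface with one boundary circle, with the following properties for some $\delta>0$. A collar of $\partial N$ is parametrized by $1-\delta<|u|\le1$, and on it
$$F(u)=\big(u^\mu,\gamma(u/|u|)\big).$$
The rest of $N$ is mapped into $\{|Z|\le(1-\delta)^\mu\}$.

The double of $D\times\mathbb R^{n-2}$ along its boundary is $S^2\times\mathbb R^{n-2}$. We identify it with a tubular neighbourhood of a round sphere in $\mathbb R^n$. Put two $(\mu,\gamma)$-pieces in the two halves. They are products near their common boundary, so they form a smoothly immersed closed surface in $\mathbb R^n$. This surface is triple-free if both pieces are, and embedded if both pieces are.

## 2. Ends of multiplicity three

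In this section $n=3$ and $M'$ has a single end $P$, of multiplicity three. Write $X'=(Z,x_3)$ as in Lemma 1.2.

The function $x_3$ is not constant, so it is unbounded. It therefore has a pole of order $m\in\{1,2\}$. After rotating $\zeta$ and the horizontal plane, the end takes the form
$$u\longmapsto\big(u^3,f(u)\big),\qquad f(u)=\lambda\operatorname{Re}u^m+O(|u|^{m-1}),\quad\lambda>0. \tag{2.1}$$
Up to a Möbius transformation, the Gauss map is $\partial x_3/\partial Z$. Its local degree at $P$ is thus $3-m$.

Both values of $m$ occur. Enneper's surface has $m=2$ and $\chi(\overline M')=2$. Meeks' Möbius strip [Me] has Weierstrass data
$$g=z^2\,\frac{z+1}{z-1},\qquad \phi_3=i\,\frac{z^2-1}{z^2}\,dz,\qquad I(z)=-1/\bar z$$
on $\mathbb C\setminus\{0\}$. Its end has multiplicity three and its height is $\operatorname{Re}\,i(z+1/z)$. So it has $m=1$ and $\chi(\overline M')=1$.

### 2.1. The congruence formula

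Put $\gamma_m(e^{it})=\cos mt$.

**Lemma 2.1.** *The complement of an open disc in $\overline M'$ carries a triple-free $(3,\gamma_m)$-piece.*

*Proof.* By Lemma 1.1, $X'$ is triple-free. We modify it only on the end.

Let $\omega=e^{2\pi i/3}$. For any smooth function $h$, the map $u\mapsto(u^3,h(u))$ is an immersion away from $u=0$. It has a triple point over $u^3$ exactly when
$$h(u)=h(\omega u)=h(\omega^2u).$$
The three numbers $\operatorname{Re}(\omega^ju)^m$, $j=0,1,2$, have sum zero, and their squares add up to $\frac32|u|^{2m}$. Hence the largest exceeds the smallest by at least $|u|^m/\sqrt2$. It follows that there is no triple point wherever
$$|h-\lambda\operatorname{Re}u^m|<\tfrac14\lambda|u|^m .$$
This condition is convex in $h$, and $f$ satisfies it on $|u|\ge R$ if $R$ is large. Using a cutoff, we can therefore pass from $f$ near $|u|=R$ to $\lambda\operatorname{Re}u^m$ near $|u|=2R$ without creating triple points.

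For $|u|\geq 2R$, continue with $h=\rho(|u|)\gamma_m(u/|u|)$. Here $\rho$ is smooth and positive, $\rho(t)=\lambda t^m$ near $2R$, and $\rho=1$ on $[3R,\infty)$. This creates no triple points either.

The unmodified part of the surface lies over $|Z|\le R^3$, so the whole new immersion is triple-free. Truncate it at $|u|=4R$ and rescale $Z$. ∎

**Theorem 2.2.** $\chi(\overline M')\equiv m\pmod 2$.

*Proof.* Let $M_0'$ be Enneper's surface if $m=2$, and Meeks' strip if $m=1$. In both cases $\chi(\overline M_0')=m$.

Apply Lemma 2.1 to $M'$ and to $M'_0$, and glue the two pieces. We obtain a triple-free immersion in $\mathbb R^3$ of a closed surface with Euler characteristic
$$\big(\chi(\overline M')-1\big)+(m-1).$$
This number is even by Fact 1.3. ∎

**Corollary 2.3.** *Consider complete minimal surfaces immersed in $\mathbb R^3$.*

1. *A one-ended orientable surface of genus $p$ with $C=4\pi(p+1)$ has an end of the form (2.1) with $m=2$, as Enneper's surface does.*
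2. *A nonorientable surface of genus $k$ with $C=2\pi(k+2)$ has a single end, of the form (2.1). Moreover $m=2$ if $k$ is even, and $m=1$ if $k$ is odd.*

*Proof.* In (1), formula (0.1) gives $\mu=3$.

In (2), it gives either one end of multiplicity three or two ends of multiplicity one. In the second case Lemma 1.1 shows that the surface is properly embedded in $\mathbb R^3$. It is then orientable, a contradiction.

Both statements now follow from Theorem 2.2. ∎

**Remark 2.4.** Branch points cannot be allowed in Theorem 2.2. Henneberg's surface has a single end of multiplicity three with $m=2$, while its compactification is a projective plane.

### 2.2. Symmetries in odd genus

A *symmetry* is a pair of isometries $\sigma$ of $M'$ and $S$ of $\mathbb R^3$ with $X'\circ\sigma=S\circ X'$. Since the surface is not planar, $\sigma$ determines $S$.

**Theorem 2.5.** *If $\chi(\overline M')$ is odd, then there is at most one nontrivial symmetry. It is a rotation by $\pi$ about a line contained in $X'(M')$.*

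*Proof.* By Theorem 2.2, $m=1$. Let $(\sigma,S)$ be a nontrivial symmetry.

The map $\sigma$ extends to a conformal automorphism of $\overline M'$ that fixes $P$. As $\overline M'$ is nonorientable, its conformal automorphisms are isometries of a metric of constant curvature. So $\sigma$ is determined by its differential at $P$. To leading order it is $u\mapsto\theta u$ or $u\mapsto\theta\bar u$, with $|\theta|=1$.

The linear part $S_0$ of $S$ preserves the limit tangent plane of the end. Hence $x_3\circ\sigma=\pm x_3+\text{const}$, and (2.1) forces $\theta=\pm1$. Thus $\sigma$ and $S$ are involutions, and there are three possibilities:

| Case | $\sigma$ at $P$ | $S_0(Z,x_3)$ |
|---|---|---|
| 1 | $-u$ | $(-Z,-x_3)$ |
| 2 | $\bar u$ | $(\bar Z,x_3)$ |
| 3 | $-\bar u$ | $(-\bar Z,-x_3)$ |

The fixed set of $\sigma$ in $\overline M'$ consists of circles and of $q$ isolated points. The isolated ones are those where $d\sigma=-\mathrm{Id}$. We have
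$$\chi(\overline M')=2\chi(\overline M'/\sigma)-q,$$
so $q$ is odd. At a fixed point in $M'$, the differential $d\sigma$ is the restriction of $S_0$ to the tangent plane.

*Case 1.* Every fixed point, including $P$, is isolated. So $\overline M'$ is a double cover of a closed surface, branched at $q$ points. Small loops around the branch values together form a boundary modulo $2$, and each has nontrivial monodromy. Therefore $q$ is even, a contradiction.

*Case 2.* The $(-1)$-eigenspace of $S_0$ is a line, and $P$ is not an isolated fixed point. Hence $q=0$, again a contradiction.

Only Case 3 remains, and it determines $\sigma$. The involution $S$ is then the rotation by $\pi$ about a line. The fixed circle of $\sigma$ through $P$ gives a complete geodesic of $M'$, which $X'$ maps onto that line. ∎

Theorem A consists of Theorems 2.2 and 2.5.

## 3. Ends of multiplicity two and minimal Klein bottles

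Let $M'$ now be nonorientable of genus $k$, immersed in $\mathbb R^n$, with a single end of multiplicity two. Let $P\in\overline M$ be one of the two points over the end.

**Lemma 3.1.** *The surface is embedded and lies in an affine $\mathbb R^4$. This space can be identified with $\mathbb C^2$ so that $X=(Z,Y)$ and, for some $c>0$ and some conformal coordinate $\zeta\to\infty$ at $P$,*
$$\begin{aligned}
\partial Z&=\big(2\zeta+O(\zeta^{-2})\big)d\zeta,&\qquad \partial\bar Z&=O(\zeta^{-2})\,d\zeta,\\
\partial Y&=\big(c+O(\zeta^{-2})\big)d\zeta,& \partial\bar Y&=O(\zeta^{-2})\,d\zeta .
\end{aligned}\tag{3.1}$$

*Proof.* Embeddedness follows from Lemma 1.1.

Since there is no residue, near $P$ we have $X=\operatorname{Re}\Phi$ with
$$\Phi'=2v_2\zeta+v_1+O(\zeta^{-2}).$$
The coefficients of $\zeta^2$, $\zeta$ and $1$ in the identity $\Phi'\cdot\Phi'=0$ give
$$v_2\cdot v_2=v_1\cdot v_2=v_1\cdot v_1=0 .$$
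The last equation uses the absence of a residue. A translation of $\zeta$ adds a multiple of $v_2$ to $v_1$, so we may also assume $v_1\cdot\bar v_2=0$. Then the real and imaginary parts of $v_2$ and $v_1$ are mutually orthogonal, and the two parts of each vector have equal length.

A linear function that vanishes on these four vectors is bounded on $M'$, hence constant by Lemma 1.2. So the surface lies in a translate of their span. It is not flat, so $v_1\neq0$. Taking these four directions as coordinate axes and rescaling $\zeta$ gives (3.1). ∎

Following [HO], we write the generalized Gauss map as a pair of meromorphic functions on $\overline M$:
$$g_1=\frac{\partial\bar Y}{\partial Z},\qquad g_2=\frac{\partial Y}{\partial Z}.$$
Conformality reads $\partial Z\,\partial\bar Z+\partial Y\,\partial\bar Y=0$, so
$$(\partial Z,\partial Y,\partial\bar Y,\partial\bar Z)=(1,g_2,g_1,-g_1g_2)\,\partial Z. \tag{3.2}$$
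The pair $(g_1,g_2)$ identifies the Grassmannian of oriented planes in $\mathbb R^4$ with $\overline{\mathbb C}\times\overline{\mathbb C}$. Put $d_j=\deg g_j$.

**Lemma 3.2.** *We have $d_1+d_2=2k+2$, $d_1\ge3$ and $d_2\ge1$.*

*Proof.* Every complex function $F$ with $F\circ I=F$ satisfies $I^*\partial F=\overline{\partial\bar F}$. In particular none of the four forms in (3.2) vanishes identically, and
$$g_j\circ I=-1/\bar g_j,\qquad j=1,2.$$
So neither function is constant. By (3.1), $g_1$ vanishes at $P$ to order at least three, whence $d_1\geq3$.

The four forms have no common zero on $M$. By (3.2), a generic linear combination of them therefore has $d_1+d_2$ zeros. It has two triple poles, and $\overline M$ has genus $k-1$. Hence $d_1+d_2-6=2k-4$. ∎

Give $\mathbb C^2$ its complex orientation, and let $s$ be the normal component of the constant vector $(0,1)$. The limit tangent plane at the end is $\mathbb C\times\{0\}$, so $s$ does not vanish near the end. Let $e(M')$ be the sum of the indices of a generic normal field that agrees with $s$ near the end.

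We shall compare $M'$ with the parabola $\mathcal P=\{(\zeta^2,\zeta):\zeta\in\mathbb C\}$, for which $e(\mathcal P)$ is defined in the same way.

**Lemma 3.3.** *We have $e(M')=\frac12(d_2-d_1)$ and $e(\mathcal P)=1$.*

*Proof.* Let $\mathcal N$ be the bundle of oriented normal planes over the Grassmannian.

The sphere $\{g_1=0\}$ consists of the complex lines, parametrized by their slope $g_2$. On it $\mathcal N$ is the quotient of $\mathbb C^2$ by the tautological line, so its Euler number is $+1$.

The reflection $(Z,Y)\mapsto(Z,\bar Y)$ exchanges $g_1$ and $g_2$ and reverses the ambient orientation. So $\mathcal N$ has Euler number $-1$ on the sphere $\{g_2=0\}$.

Consequently the pull-back of $\mathcal N$ to $\overline M$ has Euler number $d_2-d_1$. The field $s$ extends to the ends as a nonvanishing section of this bundle. Each zero of a normal field on $M'$ lifts to two zeros on $M$ with the same index. This gives $2e(M')=d_2-d_1$.

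The parabola is orientable, with $g_1=0$ and $g_2=1/(2\zeta)$. The same computation, without the double cover, gives $e(\mathcal P)=1$. ∎

**Theorem 3.4.** *The degrees satisfy*
$$d_1\equiv-k\pmod4,\qquad d_2\equiv 2-k\pmod 4 .$$

*Proof.* By Lemmas 1.2 and 3.1, the end has the form $u\mapsto(u^2,f(u))$ with $f(u)=cu+O(1)$. A map $u\mapsto(u^2,h(u))$ is an embedding of an annulus around the origin as long as $h(u)\ne h(-u)$. This holds whenever $|h-cu|<c|u|$, which is a convex condition on $h$.

As in Lemma 2.1, we first interpolate from $f$ to $cu$. We then change the positive radial factor to reach $u/|u|$. After truncating and rescaling $Z$, we obtain an embedded $(2,\gamma)$-piece $N$ with $\gamma(e^{it})=e^{it}$. The surface $N$ is the complement of an open disc in $\overline M'$.

The modified annulus is everywhere a local graph over the $Z$-plane, so $(0,1)$ is nowhere tangent to it. The sum of the indices of a generic normal field on $N$ that agrees near $\partial N$ with the normal component of $(0,1)$ is therefore still $e(M')$. The same construction turns $\mathcal P$ into an embedded $(2,\gamma)$-piece $N_0$. This piece is a disc, and its index sum is $e(\mathcal P)$.

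Glue $N$ and $N_0$ in $S^2\times\mathbb C\subset\mathbb R^4$. The result is an embedded closed surface diffeomorphic to $\overline M'$. The constant vector field in the factor $\mathbb C$ is defined on both halves and is nowhere tangent along the seam, so the two normal fields match.

Orient $S^2\times\mathbb C$ so that the half containing $N$ has its complex orientation. The other half then has the opposite orientation. By Lemmas 3.2 and 3.3, the normal Euler number of the closed surface is
$$e(M')-e(\mathcal P)=\tfrac12(d_2-d_1)-1=k-d_1 .$$
Fact 1.4 gives $k-d_1\equiv2(2-k)\pmod4$, that is, $d_1\equiv-k\pmod 4$. The second congruence follows from $d_1+d_2=2k+2$. ∎

**Remark 3.5.** Oliveira's strip can be written as
$$(Z,Y)=\big(z^2+\bar z^{-2},\ 2(z-\bar z^{-1})\big),\qquad I(z)=-1/\bar z .$$
It has $k=1$, $g_1=z^{-3}$ and $g_2=z^{-1}$, in agreement with Theorem 3.4.

**Corollary 3.6.** *No $\mathbb R^n$ contains a complete minimal Klein bottle with finite total curvature and a single end of multiplicity two.*

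*Proof.* For $k=2$, Lemma 3.2 gives $3\le d_1\le5$. Theorem 3.4 gives $d_1\equiv2\pmod4$. These conditions are incompatible. ∎

*Proof of Theorem B.* We may assume that the total curvature is finite. A nonorientable complete minimal surface is not a plane, so Lemma 1.1 gives $\sum\mu_i\ge2$. Hence $\sum(\mu_i+1)\geq3$, with equality only for a single end of multiplicity two.

If $k\ge3$, then (0.1) yields $C\ge2\pi(k+1)\ge8\pi$. If $k=2$, Corollary 3.6 gives $\sum(\mu_i+1)\ge4$, and (0.1) again yields $C\ge8\pi$.

López' Klein bottle [L1] in $\mathbb R^3\subset\mathbb R^n$ attains this value. ∎
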